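# Scaling limits of interfaces in rough potentials, up to the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothaus and Wittmann proved convergence of reversible interface dynamics whose potentials have uniformly bounded variation. In their setting we allow measurable potentials of linear growth and give a necessary and sufficient condition for convergence. In one space dimension we also allow distributional potentials. As a consequence, stationary solutions of the stochastic heat equation converge under mollification of any drift in $\mathcal C^\alpha$ with $\alpha>-2$. After one explicit renormalisation they converge for all $\alpha>-3$. Both thresholds are sharp. The previously known range was $\alpha>-3/2$.

## 1. Introduction

### Setting

Let $H$ be a separable Hilbert space and $\mathcal C=C_b^1(H)$. For a probability measure $\pi$ on $H$, let $\|\cdot\|_\pi$ be the $L^2(\pi)$ norm and $P_\pi$ the projection onto the closed linear span of its support. Call $\pi$ *closable* if
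$$\mathcal E_\pi(F)=\tfrac12\|P_\pi\nabla F\|_\pi^2,\qquad F\in\mathcal C,$$
is well defined and closable in $L^2(\pi)$. Centred Gaussian measures are closable. The closure is a quasi-regular, local, conservative Dirichlet form, with the smooth cylinder functions as a core [MR]. Let $u^\pi$ be its stationary diffusion.

We say that $\pi_N\to\pi$ **dynamically** if:

- $\pi_N\Rightarrow\pi$;
- $\mathcal E_{\pi_N}\to\mathcal E_\pi$ in the Mosco–Kuwae–Shioya sense;
- $u^{\pi_N}\Rightarrow u^\pi$ in $C([0,\infty);H)$.

By [KS, Theorem 2.4], the second property is equivalent to strong convergence of the resolvents, and to that of the semigroups. Here $F_N\to F$ strongly if $\|F_N-\phi\|_{\pi_N}\to\|F-\phi\|_\pi$ for all $\phi\in\mathcal C$.

For $H=L^2(D)$ put
$$\nu^g(dx)=Z^{-1}\exp\Big(-\int_Dg(x(z))\,dz\Big)\nu(dx).$$
If $\mu$ is the Brownian bridge law on $[0,1]$ and $b=-g'/2\in C_b^\infty$, then $u^{\mu^g}$ is the stationary solution [AR] of
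$$\partial_\tau u=\tfrac12\partial_z^2u+b(u)+\dot{\mathcal W},\qquad u(\tau,0)=u(\tau,1)=0, \tag{1}$$
where $\dot{\mathcal W}$ is space-time white noise. Lattice Gaussian measures and potentials with jumps give the interacting skew Brownian motions of [BZ, GW2]. We write $\mathcal C^\alpha=B^\alpha_{\infty,\infty}(\mathbb R)$.

### Previous results

Ambrosio, Savaré and Zambotti [ASZ] proved stability of the dynamics for log-concave measures.

For non-convex potentials, Grothaus and Wittmann [GW2, Theorem 4.10 and Corollary 4.11] extended [BZ, GW1] to arbitrary Gaussian measures $\mu_N\Rightarrow\mu$. They assume $\sup_N(\|g_N\|_\infty+\operatorname{TV}(g_N))<\infty$, together with a convergence of the Jordan components that implies $g_N\to g$ a.e. They obtain Mosco convergence, and convergence of the stationary processes in $C([0,\infty);H_0')$, where $H\subset H_0'$ is a Hilbert–Schmidt embedding.

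For the stochastic heat equation with $b\in\mathcal C^\alpha$, Athreya, Butkovsky, Lê and Mytnik [ABLM] proved strong well-posedness for $\alpha>-1$ and for finite measures, and weak existence for $\alpha>-3/2$. Butkovsky and Mytnik [BM] proved weak uniqueness and convergence of smooth approximations for $\alpha>-3/2$, with periodic or Neumann conditions. For recent work with Dirichlet conditions see [LLZ] and its references. I know of no such convergence theorem for general $b\in\mathcal C^\alpha$ with $\alpha\le-3/2$.

### New results

**Theorem A (any dimension).** *Let $D\subset\mathbb R^d$ be bounded and open. Let $\mu_N\Rightarrow\mu$ be centred Gaussian measures on $L^2(D)$, with $\mu$ nondegenerate. Let $g_N,g$ be Borel functions bounded in modulus by $K(1+|y|)$. The following are equivalent:*

1. *$g_N'\to g'$ in $\mathcal D'(\mathbb R)$;*
2. *$\mu_N^{g_N}\Rightarrow\mu^g$;*
3. *$\mu_N^{g_N}\to\mu^g$ dynamically.*

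This contains the main theorem of [GW2], with a stronger path topology. It allows, for example, $g_N(y)=\operatorname{sign}\sin(a_Ny)$ with $a_N\to\infty$ arbitrarily fast.

Now let $D=(0,1)$ and $0<\gamma<1$, and put
$$[W]_\gamma=\sup_{0<|x-y|\le1}\frac{|W(x)-W(y)|}{|x-y|^\gamma}.$$
If $[W]_\gamma<\infty$, let $\nu_W$ be the law of the bridge from $0$ to $0$ of the diffusion with generator $\frac12e^{-2W}\partial(e^{2W}\partial)$. It is constructed in Section 4. Call $W$ *smooth* if $W'\in C_b^\infty$.

**Theorem B (distributional potentials).** *Let $W_N$ be smooth, with $[W_N]_\gamma\le K$ and $W_N\to W$ locally uniformly. Let $f_N,f$ be Borel functions bounded in modulus by $K(1+|y|)$, with $f_N\to f$ in $\mathcal D'$. Put*
$$v_N=\tfrac12\big(W_N''+(W_N')^2\big),\qquad g_N=v_N+f_N.$$
*Let $B$ be a Brownian bridge and consider either of two cases.*

- *Continuum: $\mu_N$ is the law of $B$.*
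- *Lattice: $\mu_N$ is the law of $z\mapsto B(\lfloor Nz\rfloor/N)$, and $\|v_N'\|_\infty^2+\|v_N''\|_\infty\le KN^{1-\delta}$ for some $\delta\in(0,1)$.*

*Then $\nu_W^f$ is closable and $\mu_N^{g_N}\to\nu_W^f$ dynamically. In the continuum case the processes also converge in $C([0,\infty)\times[0,1])$.*

The lattice condition holds, for a suitable $K$, when $W_N$ is a mollification of $W$ at scale $N^{-1/6}$. For compactly supported $W$ one can then choose $f_N\to0$ uniformly so that $g_N$ is a step function. The lattice model is then a system of skew Brownian motions.

**Theorem C (sharp thresholds).** *Let $b_N\in C_b^\infty$ be bounded in $\mathcal C^\alpha$ and converge to $b$ in $\mathcal D'$. Put $w_N=4(1-\partial^2)^{-1}b_N$.*

*(a) If $\alpha>-3$, the stationary solutions of (1) with drift $b_N-\frac14(w_N^2)'$ converge in law in $C([0,\infty)\times[0,1])$. The limit is a reversible diffusion that depends only on $b$.*

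*(b) If $\alpha>-2$, the same conclusion holds for the drifts $b_N$, without a counterterm.*

*(c) Statement (a) fails for $\alpha=-3$, and statement (b) fails for $\alpha=-2$.*

**Scope.** Like [GW2], these are results at equilibrium. They extend to initial laws $k_N\pi_N\Rightarrow k\pi$ with $\sup_N\|k_N\|_{\pi_N}<\infty$. Unlike [BM], I do not treat every deterministic initial condition, and the limit is identified by its Dirichlet form rather than by a mild equation.

**Method.** We derive Mosco convergence from a bound on the covariance of the field given a noisy observation of it. The observation process is Eldan's stochastic localisation [E]. Covariance bounds along it are known to give functional inequalities [BB, CE]. The new steps are the convergence criterion (Theorem D) and the covariance estimate for rough diffusion bridges (Proposition 5).

## 2. A convergence criterion

Let $X\sim\nu$ with $E|X|^2<\infty$, and let $\beta$ be an independent cylindrical Wiener process on $H$. Put
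$$Y_t=tX+\beta_t,\qquad C_t=\operatorname{Cov}(X\mid Y_t).$$
The conditional law of $X$ is proportional to $e^{\langle x,Y_t\rangle-t|x|^2/2}\nu(dx)$. We use two conditions, in which $\|\cdot\|$ is the operator norm and $\epsilon>0$:

**(H1)** $E\big(\|tC_t\|-1-Kt^{-\epsilon}\big)_+\le Kt^{-2}$ for all $t\ge1$.

**(H2)** $\langle tC_th,h\rangle\to|h|^2$ in $L^1$ as $t\to\infty$, for every $h\in H$.

**Lemma 1.** *Assume (H1). There is a function $\omega(t)\to0$, depending only on $K$ and $\epsilon$, with the following property. For $F\in\mathcal C$ with $|F|\le1$ and $t\ge1$, there is a cylinder function $U$ with $|U|\le1$, $|\nabla U|\le\sqrt t$, $\|\nabla^2U\|\le2t$ and*
$$\max\big\{t\|U-F\|_\nu^2,\ \|\nabla U\|_\nu^2\big\}\le(1+\omega(t))\|\nabla F\|_\nu^2+\omega(t).$$
*If (H2) also holds, then $\nu$ is closable and $P_\nu=I$.*

*Proof.* Put $\Phi_F(t)=tE\operatorname{Var}(F(X)\mid Y_t)$ and $\ell_t=\operatorname{Cov}(F(X),X\mid Y_t)$.

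Take finite-rank projections $\Pi_k\uparrow I$ and let $m_{k,t}(y)=E[F(X)\mid\Pi_kY_t=y]$. Bayes' formula gives
$$\ell_t^k:=\nabla m_{k,t}(\Pi_kY_t)=\operatorname{Cov}(F(X),\Pi_kX\mid\Pi_kY_t).$$
The process $m_{k,t}(\Pi_kY_t)$ is a martingale, and by Itô's formula its bracket is $\int|\ell_t^k|^2dt$. Martingale convergence gives $\ell_t^k\to\ell_t$ in $L^2$, and $E|\ell_t^k|^2\le E|X|^2$. Letting $k\to\infty$, we find that $\Phi_F$ is locally absolutely continuous and $(\Phi_F/t)'=-E|\ell_t|^2$.

By Cauchy–Schwarz, $|\ell_t|^2\le\|C_t\|\operatorname{Var}(F(X)\mid Y_t)$. The variance is at most $1$, so (H1) gives
$$t^2E|\ell_t|^2\le(1+Kt^{-\epsilon})\Phi_F(t)+K/t. \tag{2}$$
Hence $\Phi_F'\ge-Kt^{-1-\epsilon}\Phi_F-Kt^{-2}$.

Suppose first that $F=F\circ\Pi$ is a cylinder function, with $\Pi$ a finite-rank projection. Put $\hat X=\Pi Y_s/s=\Pi X+\Pi\beta_s/s$. The first-order Taylor expansion of $F(X)$ at $\hat X$ has remainder $O(1/s)$ in $L^2$. Therefore
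$$\Phi_F(s)=E\langle sC_s\nabla F(\hat X),\nabla F(\hat X)\rangle+o(1)\qquad(s\to\infty). \tag{3}$$
By (H1), $\limsup_s\Phi_F(s)\le\|\nabla F\|_\nu^2$. Integrating the differential inequality from $t$ to $\infty$ gives
$$\Phi_F(t)\le e^{Kt^{-\epsilon}/\epsilon}\big(\|\nabla F\|_\nu^2+K/t\big). \tag{4}$$
By approximation, (4) holds for all $F\in\mathcal C$ with $|F|\le1$.

Let $U(x)=E\,m_{k,t}(t\Pi_kx+\Pi_k\beta_t)$. Differentiating the Gaussian kernel gives the pointwise bounds. Moreover,
$$U(X)=E[m_{k,t}(\Pi_kY_t)\mid X],\qquad \nabla U(X)=tE[\ell_t^k\mid X].$$
By Jensen's inequality, as $k\to\infty$,
$$t\|U-F\|_\nu^2\le\Phi_F(t)+o(1),\qquad\|\nabla U\|_\nu^2\le t^2E|\ell_t|^2+o(1).$$
Taking $k$ large and using (2) and (4) proves the first claim.

Under (H2), clearly $P_\nu=I$, and (3) gives $\Phi_F(s)\to\|\nabla F\|_\nu^2$ for cylinder functions. Let $F_j\to F$ in $L^2(\nu)$, all of them cylinder functions. After scaling and smooth truncation we may assume $|F_j|\le1$. Apply (4) to $F_j$, let $j\to\infty$, and then let $t\to\infty$. This gives $\|\nabla F\|_\nu\le\liminf_j\|\nabla F_j\|_\nu$. A quadratic form with this lower semicontinuity is well defined and closable. ∎

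Fix smooth cutoffs $\chi_n:H\to[0,1]$ that equal $1$ for $|x|\le n$, vanish for $|x|\ge2n$, and satisfy $|\nabla\chi_n|\le2/n$.

If $\nu$ is closable and $\log\rho$ is bounded on bounded sets, then $\rho\nu$ is closable. Indeed, suppose $F_j\to0$ and $P_\nu\nabla F_j\to Z$ in $L^2(\rho\nu)$. Closability of $\nu$, applied to $\chi_nF_j$, gives $\chi_nZ=0$ for every $n$. In particular, all the measures $\mu_N^{g_N}$ above are closable.

**Theorem D.** *Let $\nu_N,\nu$ satisfy (H1) with common constants, and let $\nu$ satisfy (H2). Let $X_N\sim\nu_N$ converge a.s. to $X\sim\nu$. Let $\pi_N=\rho_N\nu_N$ and $\pi=\rho\nu$ be probability measures, with each $\pi_N$ closable. Assume that $\log\rho_N$ and $\log\rho$ are uniformly bounded on bounded sets, and that $\rho_N(X_N)\to\rho(X)$ in probability. Then $\pi$ is closable and $\pi_N\to\pi$ dynamically.*

*Proof.* Closability follows from Lemma 1 and the remark above. By Scheffé's lemma, $\rho_N(X_N)\to\rho(X)$ in $L^1$, so $\pi_N\Rightarrow\pi$.

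*Step 1: compactness.* Let $F_N\in\mathcal C$ be uniformly bounded, with $\|\nabla F_N\|_{\nu_N}\to e<\infty$. We claim that along a subsequence $F_N(X_N)\to F(X)$ in $L^2$, where $F\in D(\mathcal E_\nu)$ and $\|\nabla F\|_\nu\le e$.

We may assume $|F_N|\le1$. For integer $t$ take $U_{N,t}$ from Lemma 1. The bounds on their first two derivatives and a diagonal argument give a subsequence along which $U_{N,t}\to U_t\in\mathcal C$ pointwise for every $t$, with gradients converging weakly in $H$. The same bounds allow us to evaluate along $X_N\to X$. By Fatou's lemma and bounded convergence,
$$\|\nabla U_t\|_\nu^2\le(1+\omega(t))e^2+\omega(t),\qquad\limsup_NE|F_N(X_N)-U_t(X)|^2=O(1/t).$$
So $F_N(X_N)$ and $U_t(X)$ are Cauchy in $L^2$, with a common limit $F(X)$. The claim follows because $\mathcal E_\nu$ is closed.

*Step 2: gradients.* Suppose also that $\nabla F_N(X_N)\rightharpoonup Z$ in $L^2(\Omega;H)$. Then $E[Z\mid X]=\nabla F(X)$.

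To see this, apply Step 1 to $\phi+sF_N$, with $\phi\in\mathcal C$. Expanding the squares and letting $s\to0$ from both sides gives
$$E\langle\nabla\phi(X),Z-\nabla F(X)\rangle=0.$$
Apply this identity to $\psi F_N$, with $\psi\in\mathcal C$. The product rule gives $E\langle(\psi\nabla\phi)(X),Z-\nabla F(X)\rangle=0$. The fields $\psi\nabla\phi$ span a dense subspace of $L^2(\nu;H)$.

*Step 3: weights.* Now let $F_N\in\mathcal C$ be uniformly bounded, with $\|\nabla F_N\|_{\pi_N}\to e<\infty$. For each $n$, Steps 1 and 2 apply to $\chi_nF_N$. Along a diagonal subsequence, $F_N(X_N)\to F(X)$ in probability. Hence $F_N\to F$ strongly with respect to $\pi_N$ and $\pi$.

We have $\chi_nF\in D(\mathcal E_\nu)$, and its gradient vanishes for $|x|>2n$. Multiplying approximants by $\chi_{2n}$ shows that $\chi_nF\in D(\mathcal E_\pi)$, with the same gradient.

The multipliers $(\chi_{2n}\sqrt{\rho_N})(X_N)$ are uniformly bounded and converge in probability, so they preserve weak $L^2$ convergence. Step 2 and conditional Jensen give
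$$\|\nabla(\chi_nF)\|_\pi\le\liminf_N\|\nabla(\chi_nF_N)\|_{\pi_N}\le e+O(1/n).$$
Letting $n\to\infty$ gives $F\in D(\mathcal E_\pi)$ and $\|\nabla F\|_\pi\le e$.

*Step 4: resolvents.* Fix $\phi\in\mathcal C$ and $\lambda>0$. Let
$$J_N(F)=\mathcal E_{\pi_N}(F)+\lambda\|F-\phi\|_{\pi_N}^2,$$
and define $J$ likewise. The minimiser $F_N^*$ is $\lambda$ times the resolvent applied to $\phi$, so $|F_N^*|\le\|\phi\|_\infty$. Testing with the core $\mathcal C$ gives $\limsup_N\min J_N\le\min J$.

Choose uniformly bounded $F_N\in\mathcal C$ with $\|F_N-F_N^*\|_{\pi_N}\to0$ and $J_N(F_N)\le\min J_N+o(1)$. After replacing $F_N$ by $F_N\circ P_{\pi_N}$, we have $\mathcal E_{\pi_N}(F_N)=\frac12\|\nabla F_N\|_{\pi_N}^2$.

By Step 3, every subsequence has a further subsequence converging strongly to some $F$ with $J(F)\le\min J$. So $F_N^*$ converges strongly to the unique minimiser of $J$. This proves resolvent convergence, hence Mosco and semigroup convergence. By the Markov property, the finite-dimensional distributions converge.

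*Step 5: tightness in $H$.* Write $u^N=u^{\pi_N}$. The Lyons–Zheng decomposition [FOT, Theorem 5.7.1] expresses increments of $F(u^N)$ through a forward and a backward martingale, each with bracket $\int|P_{\pi_N}\nabla F|^2(u^N)\,d\tau$. The Burkholder–Davis–Gundy inequality gives
$$\|F(u_\tau^N)-F(u_\sigma^N)\|_{L^p}\le C_p\operatorname{Lip}(F)|\tau-\sigma|^{1/2} \tag{5}$$
for cylinder functions. Fatou's lemma extends this to all Lipschitz $F$.

Thus $\Pi_ku^N$ is tight for each $k$. Also, the real processes $|(I-\Pi_k)u^N|$ have moduli of continuity that are tight uniformly in $k$ and $N$. Their one-time marginals tend to $0$ in probability as $k\to\infty$, uniformly in $N$, because $(\pi_N)$ is tight. Hence so do their suprema over $[0,T]$. This proves tightness in $C([0,T];H)$. ∎

For initial laws $k_N\pi_N$ as in the introduction, tightness follows by Cauchy–Schwarz. The finite-dimensional distributions converge because the weakly convergent $k_N$ are paired with strongly convergent functions.

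## 3. Averaging and the proof of Theorem A

**Lemma 2.** *Let $X_N\to X$ a.s. in $L^2(D)$, with $\sup_NE|X_N|^2<\infty$. Suppose that for a.e. $(z,z')$ the law of $(X_N(z),X_N(z'))$ converges in total variation to that of $(X(z),X(z'))$, and that the latter has a density. If $|f_N|,|f|\le K(1+|y|)$ and $f_N\to f$ in $\mathcal D'$, then*
$$\int_Df_N(X_N(z))\,dz\to\int_Df(X(z))\,dz\quad\text{in }L^1.$$

*Proof.* The region $|X_N(z)|>M$ contributes $O(1/M)$ in $L^1$, uniformly in $N$, and likewise for $X$. So we may assume that $f_N,f$ are uniformly bounded and that $d_N=f_N-f\to0$ weak-* in $L^\infty(\mathbb R)$.

Then $d_N\otimes d_N\to0$ weak-* in $L^\infty(\mathbb R^2)$, because products span a dense subspace of $L^1(\mathbb R^2)$. By the hypothesis and dominated convergence,
$$E\Big(\int d_N(X_N(z))\,dz\Big)^2=\iint E\big[d_N(X_N(z))\,d_N(X_N(z'))\big]\,dz\,dz'\to0.$$

It remains to treat the fixed function $f$. For $\tilde f\in C_b$ the convergence is clear, and $E\int|f-\tilde f|(X_N)\to E\int|f-\tilde f|(X)$ by total variation convergence. The last quantity can be made arbitrarily small by the choice of $\tilde f$. ∎

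*Proof of Theorem A.* (1)⇒(3). We may argue along subsequences. By weak-* compactness we may assume that $g_N\to g+c$ in $\mathcal D'$ for a constant $c$, which does not affect $\mu^g$.

A Gaussian measure with covariance $Q$ has $tC_t=tQ(1+tQ)^{-1}$. So (H1) holds for $\mu_N$ and $\mu$, and (H2) holds for $\mu$.

Take a Skorokhod coupling $X_N\to X$. Tightness and Fernique's theorem give $\sup_NEe^{c'|X_N|^2}<\infty$ for some $c'>0$. Hence $X_N\to X$ in $L^2(D;L^2(\Omega))$. Along a subsequence, $X_N(z)\to X(z)$ in $L^2(\Omega)$ for a.e. $z$. For a.e. $z$, these variables lie in the Gaussian spaces generated by $X_N$ and $X$ respectively.

The map $h\mapsto\int h(z)X(z)\,dz$ is injective because $\mu$ is nondegenerate. If $A\subset D$ has positive measure, then $L^2(A)$ is infinite-dimensional. So the variables $X(z')$, $z'\in A$, cannot all lie on one line of $L^2(\Omega)$. By Fubini, $(X(z),X(z'))$ is a nondegenerate Gaussian vector for a.e. $(z,z')$. Convergence of covariances then gives the total variation convergence required in Lemma 2.

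Lemma 2 and the Fernique bound show that the normalising constants converge, and that $\rho_N(X_N)\to\rho(X)$ in probability. Theorem D applies.

(3)⇒(2) holds by definition.

(2)⇒(1). Let $\tilde g$ be a subsequential limit of $g_N$ in $\mathcal D'$. By the first part, $\mu^{\tilde g}=\mu^g$. So for $f=g-\tilde g$, the integral $\int f(X(z))\,dz$ is a.s. equal to a constant $c$. The same holds for $X+h$ when $h$ is in the Cameron–Martin space.

Let $p_s$ be the $N(0,s)$ density and $s(z)=EX(z)^2>0$. Taking expectations gives
$$\int_D(p_{s(z)}*f)(h(z))\,dz=c.$$
By density and linear growth, this holds for all $h\in H$. Taking $h=a1_A$ for all rational $a$ and Borel sets $A$ shows that $p_{s(z)}*f$ is constant for a.e. $z$. Gaussian convolution is injective on tempered distributions, so $f$ is a.e. constant. Thus $\tilde g'=g'$ for every subsequential limit. ∎

**Remark 3 (height maps).** For the lattice models of [GW2], Theorem A concerns piecewise constant interpolation. Any other height map of [GW2] is obtained by applying $S_Nx=\sum_p\bar x_p\,\Xi(N\cdot-p)$, where $\bar x_p$ is the average of $x$ on cell $p$. By Jensen's inequality $\|S_N\|\le1$. Also $S_Nx\to x$ for $x\in C(\bar D)$. So $S_N\to I$ uniformly on compact sets, and convergence in $C([0,\infty);H)$ carries over.

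## 4. Diffusion bridges

For smooth $W$, let $q_s^W$ be the transition density of $\frac12\partial^2+W'\partial$. Constants below depend only on $\gamma$ and $K$, and also on $\delta$ in the lattice case.

**Lemma 4.** *The kernels $q_s^W$, $0<s\le1$, extend to positive Markov transition densities for all $W$ with $[W]_\gamma\le K$. With $\kappa=\gamma/20$ and some $s_0>0$:*

1. *$q_s^W(x,y)\le Cp_{2s}(x-y)$, and $q_1^W(0,0)\ge1/C$.*
2. *If $s\le s_0$ and $|x-y|\le s^{1/2-\kappa}$, then $|q_s^W(x,y)/p_s(x-y)-1|\le s^\kappa$.*
3. *If $W_n\to W$ locally uniformly within this class and $s_n\to s>0$, then $q_{s_n}^{W_n}\to q_s^W$ pointwise.*

*Proof.* First let $W$ be smooth and $s$ small. Brownian scaling reduces to time $1$ and $[W]_\gamma\le\eta:=Ks^{\gamma/2}$.

Let $V$ be a mollification of $W$ at scale $1$, and put $\Sigma(x)=\int_0^xe^{-2(W-V)}$. In the coordinate $\Sigma$ the generator is $\frac12a\partial^2+\theta\partial$, where
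$$a=(\Sigma')^2\circ\Sigma^{-1},\qquad\theta=(\Sigma'V')\circ\Sigma^{-1}.$$
These coefficients satisfy $\|a-1\|_\infty+[a]_\gamma+\|\theta\|_\infty\le C\eta$.

The transition density is given by Levi's series [F, Chapter 1],
$$\tilde q=\sum_{k\ge0}Z\circledast\Psi^{\circledast k}.$$
Here $\circledast$ is space-time convolution of kernels, and
$$Z_r(x,y)=p_{a(y)r}(x-y),\qquad\Psi_r(x,y)=\big(\tfrac12(a(x)-a(y))\partial_x^2+\theta(x)\partial_x\big)Z_r(x,y).$$
Put $\varepsilon=\eta^{1/4}$. For small $\eta$ we have $|a-1|\le\varepsilon/2$. So for $r\le1$,
$$|\Psi_r|\le C\eta r^{\gamma/2-1}\big(1+r^{-3/2}|x-y|^3\big)Z_r\le C\eta\varepsilon^{-3/2}r^{\gamma/2-1}p_{(1+\varepsilon)r}(x-y).$$
At time $1$, the $k$th term is therefore at most $C(C\eta^{5/8})^kp_{1+\varepsilon}(x-y)$. Summing gives
$$|\tilde q_1-Z_1|\le C\eta^{5/8}p_{1+\varepsilon}.$$

Now $q_1(x,y)=\tilde q_1(\Sigma x,\Sigma y)\Sigma'(y)$ and $\Sigma'=1+O(\eta)$. Hence $q_1\le Cp_2$ everywhere, and $q_1/p_1=1+O(\eta^{5/8})$ for $|x-y|\le\eta^{-1/8}$. Scaling back proves item 2, and the upper bound in item 1 for $s\le s_0$.

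The series also makes sense for nonsmooth $W$. Under locally uniform convergence of $W$, the functions $\Sigma,\Sigma',a,\theta$ converge locally uniformly. Generalised dominated convergence, with the bounds above, gives item 3 for small times. Varying $s$ only rescales $W$.

The Chapman–Kolmogorov equations and the total mass pass to the limit. This extends the kernels, the upper bound and item 3 to $s\le1$. Chaining item 2 gives positivity and the lower bound. ∎

Define $\nu_W$ by the finite-dimensional densities
$$q_1^W(0,0)^{-1}\prod_{i=0}^{k-1}q^W_{z_{i+1}-z_i}(x_i,x_{i+1}),\qquad0=z_0<\dots<z_k=1,\quad x_0=x_k=0.$$
By Lemma 4, its two-point densities are bounded by a constant times those of $\sqrt2B$. Hence
$$E\exp\big(c|X(z)-X(z')|^2/|z-z'|\big)\le C. \tag{6}$$
So these measures live on $C[0,1]$ and are tight there, and $\nu_{W_N}\Rightarrow\nu_W$.

Let $\mu$ be the Brownian bridge law. The classical ground state identity
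$$e^{-W_N}(\tfrac12\partial^2-v_N)e^{W_N}=\tfrac12\partial^2+W_N'\partial$$
and the Feynman–Kac formula give $\nu_{W_N}=\mu^{v_N}$.

In both cases of Theorem B, put $\nu_N=\mu_N^{v_N}$. In the lattice case write $X^{[N]}(z)=X(\lfloor Nz\rfloor/N)$. Then $\nu_N$ is the law of $X^{[N]}$ under $r_N\nu_{W_N}$, where
$$r_N=\frac{e^\Delta}{Ee^\Delta},\qquad\Delta=\int_0^1\big(v_N(X)-v_N(X^{[N]})\big)\,dz.$$
The lattice condition, (6) and Jensen's inequality give $Ee^{cN^\delta\Delta^2}\le C$. Therefore
$$\|r_N-1\|_{L^p(\nu_{W_N})}\le C_pN^{-\delta/2}\qquad(p<\infty). \tag{7}$$

## 5. The covariance estimate

**Proposition 5.** *Let $X$ have law $\nu_W$ with $[W]_\gamma\le K$, or the lattice law $\nu_N$. Let $\partial^2$ be the Dirichlet Laplacian on $(0,1)$. There is $c>0$ such that for all $p<\infty$,*
$$\Big(E\big\|tC_t-t(t-\partial^2)^{-1}\big\|^p\Big)^{1/p}\le C_pt^{-c}.$$
*This holds for all $t\ge1$ in the first case, and for $1\le t\le N$ in the second.*

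*Proof.* We may assume that $t$ is large. Put $R=\sqrt t$ and $L=(\log t)^2$, and replace $X$ by $R^{1/2}X(\cdot/R)$ on $[0,R]$. The observation becomes $Y=X+\xi$, where $\xi$ is an independent white noise.

For an interval $I$, let $G_I$ be the Dirichlet Green function of $1-\partial^2$, and put $G=G_{[0,R]}$. The operator in the statement is unitarily equivalent to the one with kernel $\Gamma-G$, where
$$\Gamma(z,z')=\operatorname{Cov}(X(z),X(z')\mid Y).$$

A *node* is any point of $[0,R]$ in the first case, and a rescaled lattice point in the second. The rescaled mesh is $R/N\le t^{-1/2}$. The field $X$ is Markov at nodes. By (6) and (7), for nodes $z,z'$,
$$\|X(z)-X(z')\|_{L^p}\le C_p|z-z'|^{1/2}. \tag{8}$$

Write $A\prec a$ if $\|A\|_{L^p}\le C_{p,\varepsilon}t^\varepsilon a$ for all $p<\infty$ and $\varepsilon>0$, uniformly in the measure and in the points involved. This relation is stable under products, conditional expectations and maxima over $O(t)$ indices. The exponent $c>0$ may decrease finitely many times below.

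Let $d$ denote total variation distance. We will use the Cauchy–Schwarz bound
$$\Big|\int\phi\,d(P-Q)\Big|^2\le2\,d(P,Q)\int\phi^2\,d(P+Q). \tag{9}$$

**Step 1: comparing laws.** Write $P\approx Q$ if, for some $c>0$ and uniformly over events $A$,
$$P(A)\le(1+t^{-c})Q(A)+O(t^{-\infty}),$$
and the same holds with $P$ and $Q$ exchanged. This notion and property (iii) below are borrowed from differential privacy; compare [KaS].

(i) The relation is transitive, and it is preserved by applying a common Markov kernel. This is immediate from the definition.

(ii) If $(\Theta,V)$ is independent of $\xi$ and $|V|_{L^2}\prec t^{-c}$, then $(\Theta,\xi+V)\approx(\Theta,\xi)$.

Indeed, $|V|\le t^{-c/2}$ outside an event of probability $O(t^{-\infty})$. Given such a $V$, the Cameron–Martin log-density is at most $t^{-c/4}$ in modulus, outside an event of probability $O(t^{-\infty})$ under either law.

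(iii) If $P\approx Q$ are equivalent measures, then for any σ-field $\mathcal G$ we have $d(P(\cdot\mid\mathcal G),Q(\cdot\mid\mathcal G))\prec t^{-c}$ under $P$.

Indeed, let $r=dQ/dP$. The two defining inequalities give $|r-1|\le t^{-c}+\zeta$, where $\zeta\ge0$ and $E_P\zeta=O(t^{-\infty})$. By Bayes' formula, the distance is at most $\min\{1,E_P[|r-1|\mid\mathcal G]\}$. Its $L^p$ norm is therefore at most $t^{-c}+(E_P\zeta)^{1/p}$.

**Step 2: the conditional law is locally Gaussian.** A *window* is an interval $I=[a,b]$ whose endpoints are nodes and whose length is at most $L^2$. Fix nodes $z,z'\in I$.

Put $h=t^{-\kappa/4}$. Choose a set $S\subset I$ of $O(L^2/h)$ nodes that contains $a,b,z,z'$ and has gaps at most $h$. In this step, let $B$ be a Brownian bridge on $I$ from $X(a)$ to $X(b)$, otherwise independent of everything. It also satisfies (8).

We first show that $X|_S\approx B|_S$. For $\nu_W$, the ratio of the two densities is a product of $O(L^2/h)$ factors $(q/p)^{\pm1}$. By (8), all the increments involved lie in the range of Lemma 4(2), outside an event of probability $O(t^{-\infty})$ under either law. The logarithm of the ratio is then
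$$O\big(L^2h^{-1}(L^2/R)^\kappa\big)=O(L^4t^{-\kappa/4}).$$
In the lattice case, (7) and $t\le N$ give $r_N\nu_{W_N}\approx\nu_{W_N}$. The claim then follows from the continuum case by (i).

By (8), both $X$ and $B$ differ from their step interpolations on $S$ by $\prec\sqrt h$ in $L^2(I)$. Using (ii) twice, together with (i), we get
$$(X|_S,\ X|_I+\xi|_I)\approx(B|_S,\ B+\xi|_I). \tag{10}$$
These two laws are equivalent, because $q>0$ and all the shifts lie in $L^2(I)$.

Given its endpoint values and the observation $Y$, the bridge $B$ is Gaussian with covariance $G_I$ and mean
$$m_I(z)=\langle G_I(z,\cdot),Y\rangle+e_a(z)X(a)+e_b(z)X(b),$$
where
$$e_a(z)=\frac{\sinh(b-z)}{\sinh(b-a)},\qquad e_b(z)=\frac{\sinh(z-a)}{\sinh(b-a)}.$$

Let $\mathcal G_I$ be generated by $Y$ and the values of $X$ at nodes outside $(a,b)$. By the Markov property, conditioning $X|_I$ on $\mathcal G_I$ is the same as conditioning on $(X(a),X(b),Y|_I)$. Put $Z=X-m_I$. Then (10) and (iii) give
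$$d\big(\operatorname{Law}(Z(z),Z(z')\mid\mathcal G_I),\ N(0,G_I|_{\{z,z'\}})\big)\prec t^{-c}. \tag{11}$$
Since $\int G_I(z,y)\,dy+e_a(z)+e_b(z)=1$, (8) also gives $Z(z)\prec1$.

Next we remove the dependence on the endpoint values. Let $m(z)=E[X(z)\mid Y]$. For a unit interval $J\ni z$, (8) gives $X(z)-\langle1_J,Y\rangle\prec1$. Hence
$$X(z)-m(z)\prec1. \tag{12}$$
Define the $Y$-measurable function $\tilde m_I$ by replacing $X(a),X(b)$ in $m_I$ with $m(a),m(b)$.

Call $z\in I$ *central* if it is at distance at least $L$ from each endpoint of $I$ other than $0$ and $R$. Recall that $X$ vanishes at $0$ and $R$. For central $z$ and any $z'\in I$,
$$m_I(z)-\tilde m_I(z)\prec e^{-L},\qquad|G(z,z')-G_I(z,z')|\le e^{-L}. \tag{13}$$
The first bound uses (12). The second uses $G(z,z')-G_I(z,z')=e_a(z)G(a,z')+e_b(z)G(b,z')$ and $0\le G\le\frac12$.

**Step 3: near the diagonal.** Let $z,z'$ be nodes with $|z-z'|\le L^2/2$, and choose a window in which both are central. By (9) and (11),
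$$E[Z(z)\mid Y]\prec t^{-c},\qquad E[Z(z)Z(z')\mid Y]-G_I(z,z')\prec t^{-c}.$$
Subtracting $\tilde m_I$ does not change a covariance given $Y$. So (13) yields
$$\Gamma(z,z')-G(z,z')\prec t^{-c}. \tag{14}$$

**Step 4: away from the diagonal.** Let $z,z'$ be nodes with $z'-z>L^2/2$, and fix an integer $k$. For large $t$, choose nodes $z=z_0<\dots<z_{k+1}\le z'$ with gaps in $[L,2L]$.

Apply Step 2 to $I=[z_j,z_{j+2}]$ and its central point $z_{j+1}$, where $G_I(z_{j+1},z_{j+1})\ge1/4$. By (11) and (13), the law of $X(z_{j+1})$ given $\mathcal G_I$ is at distance $\prec t^{-c}$ from a $Y$-measurable Gaussian law. By convexity of $d$, the same holds for its laws given $(Y,X(z_j))$ and given $Y$. Hence
$$d\big(\operatorname{Law}(X(z_{j+1})\mid Y,X(z_j)),\ \operatorname{Law}(X(z_{j+1})\mid Y)\big)\prec t^{-c}, \tag{15}$$
with $c$ independent of $k$.

Put $F_j=E[X(z')-m(z')\mid Y,X(z_j)]$. Then $E[F_j\mid Y]=0$, and $F_k\prec1$ by (12). Given $Y$, the field $X$ is still Markov at nodes, because the noise is independent on disjoint intervals. So $F_j=E[F_{j+1}\mid Y,X(z_j)]$.

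By (9) and (15), $F_{j+1}\prec A$ implies $F_j\prec t^{-c/2}A$. Taking $k\ge2/c$ gives $F_0\prec t^{-1}$, and therefore
$$\Gamma(z,z')=E[(X(z)-m(z))F_0\mid Y]\prec t^{-1}. \tag{16}$$

**Step 5: the operator norm.** The kernel $G$ is Lipschitz and satisfies $G(z,z')\le e^{-|z-z'|}$. In the lattice case, $\Gamma$ is constant on cells. So (14) and (16) give $\Gamma-G\prec t^{-c}$ at all pairs of points, and $\Gamma-G\prec t^{-1}$ at distance at least $L^2$.

Split $[0,R]$ into intervals with lengths in $[1,2]$. By Minkowski's inequality, the Hilbert–Schmidt norms of the corresponding blocks of $\Gamma-G$ satisfy the same bounds. Each row has $O(L^2)$ near blocks and $O(R)$ far blocks. Schur's test gives
$$\|\Gamma-G\|\prec L^2t^{-c}+Rt^{-1}.$$
Since $R=\sqrt t$, this proves the proposition. ∎

## 6. Proofs of Theorems B and C

*Proof of Theorem B.* We apply Theorem D with $\nu_N=\mu_N^{v_N}$ and $\nu=\nu_W$.

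The operators $t(t-\partial^2)^{-1}$ have norm at most $1$ and converge strongly to $I$. So Proposition 5 gives (H2) for $\nu_W$. With $p$ large and Markov's inequality, it also gives (H1) with $\epsilon=c/2$, except in the lattice case for $t>N$.

In that range, the conditional law of $X$ lives on the space of lattice step functions, and its potential has Hessian at least
$$t-\|v_N''\|_\infty\ge t(1-Kt^{-\delta}).$$
For large $t$, the Brascamp–Lieb variance inequality gives $\|tC_t\|\le1+2Kt^{-\delta}$. Bounded $t$ is covered by $E\|C_t\|\le E|X|^2$. Thus (H1) holds with common constants.

Section 4 gives $\nu_N\Rightarrow\nu_W$ on $H$, using (6) and (7) in the lattice case. Take a Skorokhod coupling. By Lemma 4(3), Scheffé's lemma and (7), the two-point marginals converge in total variation at distinct interior points. So Lemma 2 applies to $f_N$.

By (6), (7) and Jensen's inequality,
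$$\sup_NE\exp\Big(\lambda\int_0^1|X_N(z)|\,dz\Big)<\infty\qquad\text{for every }\lambda.$$
Hence the normalising constants converge. The densities $\rho_N$ of $\mu_N^{g_N}=\nu_N^{f_N}$ therefore satisfy the hypotheses of Theorem D, which gives dynamic convergence.

In the continuum case the $\rho_N$ are bounded in $L^2(\nu_N)$, so (6) gives
$$\|u^N_\tau(z)-u^N_\tau(z')\|_{L^p}\le C_p|z-z'|^{1/2}.$$
Compare $u^N_\tau(z)$ with its average over an interval of length $|\tau-\sigma|^{1/2}\le1$, and apply (5) to this average. This gives
$$\|u^N_\tau(z)-u^N_\sigma(z)\|_{L^p}\le C_p|\tau-\sigma|^{1/4}.$$
Kolmogorov's criterion yields tightness in $C([0,\infty)\times[0,1])$. ∎

*Proof of Theorem C.* (a) We may assume $\gamma=\alpha+3\in(0,1)$. The $w_N$ are bounded in $\mathcal C^{\gamma-1}$ and converge as distributions to $4(1-\partial^2)^{-1}b$. So the functions $W_N(y)=\int_0^yw_N$ have bounded seminorms $[W_N]_\gamma$. By Arzelà–Ascoli they converge locally uniformly, to a function $W$ determined by $b$.

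Take $f_N=-W_N/2$, which has uniformly linear growth. Then
$$-\tfrac12g_N'=\tfrac14(w_N-w_N'')-\tfrac14(w_N^2)'=b_N-\tfrac14(w_N^2)',$$
and Theorem B applies.

(b) Take $f_N=-\frac12(W_N+w_N^2)$, so that $-\frac12g_N'=b_N$. For $\alpha>-2$, the $w_N$ are uniformly bounded and converge locally uniformly. Theorem B applies again.

This argument only needs bounded a.e. convergence of $w_N$. It therefore also covers mollifications of $b=\delta_0'$.

(c) For $\alpha=-2$, fix a nonzero $a\in C_c^\infty$ and put
$$w_N=\sqrt2\,a(y)\cos Ny,\qquad b_N=\tfrac14(w_N-w_N'').$$
Then $b_N$ is bounded in $\mathcal C^{-2}$ and tends to $0$ in $\mathcal D'$. The $W_N$ are uniformly Lipschitz and tend to $0$. The functions $f_N$ from part (b) tend to $-a^2/2$ in $\mathcal D'$.

By Theorem B, the solutions converge to the stationary solution of (1) with drift $\frac14(a^2)'$. By Theorem A, its invariant law is not the Brownian bridge law, which is what the sequence $b_N\equiv0$ gives. So (b) fails.

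For $\alpha=-3$, take $W_N=\sin Ny$, that is, $b_N=\frac14(N+N^3)\cos Ny$. This sequence is bounded in $\mathcal C^{-3}$ and tends to $0$ in $\mathcal D'$. The invariant law of the renormalised equation is $\pi_N=\nu_{W_N}^{-W_N/2}$.

By periodic homogenisation [BLP], the diffusion with generator $\frac12e^{-2W_N}\partial(e^{2W_N}\partial)$, started at $0$, converges to a Brownian motion with variance
$$\sigma^2=\big(\langle e^{2\sin}\rangle\langle e^{-2\sin}\rangle\big)^{-1}<1,$$
where brackets denote averages over a period.

Since $|W_N|\le1$, Aronson's two-sided Gaussian bounds [Ar] hold uniformly in $N$. Hence the restriction of $\pi_N$ to $[0,\frac12]$ is at most a constant times the law of this diffusion. Under any limit point of $(\pi_N)$, paths therefore have quadratic variation $\sigma^2/2$ on $[0,\frac12]$. So no limit point is the Brownian bridge law, and (a) fails. ∎
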